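\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\DP}{\m{DP}}
\newcommand{\Dc}{\m{dc}}
\newcommand{\Rc}{\m{rc}}
\newcommand{\dheight}{\m{dh}}
\newcommand{\depth}{\m{dp}}
\newcommand{\Ht}{\m{ht}}
\newcommand{\Wt}{\m{wt}}
\newcommand{\PT}{\m{T}}
\newcommand{\Ce}{\mathcal{C}_\epsilon}

\title{Exact Levels for the Derivational Complexity Induced by the Dependency Pair Framework}
\author{Claude}
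\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moser and Schnabl bounded the derivational complexity induced by three
processors of the dependency pair framework by a multiply recursive function,
and conjectured that this extends to all processors of multiply recursive
complexity. We define the complexity of an arbitrary processor application,
prove the conjecture for this definition, and determine the level of the bound
in the fast-growing hierarchy. Each proof is assigned an ordinal. If this
ordinal is $1+\delta$ and the processors have level $\gamma$, then the
derivational complexity has level $\gamma+\delta+1$. For elementary processors
this is tight for every $\delta<\omega^\omega$. We also lower the triple
exponential bound for the basic dependency pair method to a double exponential
one, which is optimal.
\end{abstract}

\section{Introduction}

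A termination proof for a term rewrite system (TRS) also says something about
the length of its derivations. Following Hofbauer and Lautemann~\cite{HL89}, we
measure this by the \emph{derivational complexity}, the greatest length of a
derivation from a term of given size. We ask how precisely this function can be
read off from a proof in the \emph{dependency pair framework} (DP
framework)~\cite{AG00,GTSF06,HM07}. A small example shows what is at stake.

\begin{example}\label{ex:intro}
Consider the rules
\[
\m f(\m s(x),y)\to\m f(x,\m f(x,y)) \qquad\qquad \m f(\m0,y)\to\m s(y).
\]
On numerals they compute $y+2^x$. Nesting $\m f$ in its first argument
therefore gives derivations whose length is a tower of exponentials. One
application of the subterm criterion proves termination. With two applications
one can already prove termination of the Ackermann function.
\end{example}

The closest earlier work is that of Moser and Schnabl~\cite{MS11b}. They treat
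proofs built from reduction pairs, dependency graphs and the subterm criterion.
If the reduction pairs have multiply recursive complexity, then the TRS has a
multiply recursive bound, and no single multiply recursive function bounds all
such systems. Their proof simulates the TRS by one that is compatible with a
lexicographic path order and applies Weiermann's theorem~\cite{W95}. The
resulting statement does not distinguish Example~\ref{ex:intro} from the
Ackermann function, and other processors are left as a conjecture.
In~\cite{MS11a} the same authors treat the DP method without iteration. For its
basic form they obtain a triple exponential upper bound and a double exponential
lower bound. With usable rules or dependency graphs they obtain a bound that is
primitive recursive in the base technique. (Schnabl's thesis~\cite{S12}, which
we could not consult, belongs to this line of work.)

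We improve on these results in three ways.
\begin{enumerate}
\item We admit \emph{arbitrary processors}. The conjecture of~\cite{MS11b} does
not define the complexity of a processor. We give a definition that applies to
every proof step, and prove the conjecture for it
(Corollary~\ref{c:conjecture}). Besides the three processors above, we verify
the hypothesis for usable rules, rule removal, size-change termination,
narrowing, instantiation and finite semantic labelling.
\item We determine the \emph{level} of the bound in the fast-growing hierarchy
from the shape of the proof (Theorem~\ref{t:main}), with matching lower bounds
for elementary processors. For instance, $d$ subterm criteria or polynomial
interpretations per branch yield a level below $\omega^d$, and this cannot be
improved.
\item We close the gap left in~\cite{MS11a}: the basic DP method induces a
\emph{double exponential} bound (Theorem~\ref{t:double}).
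\end{enumerate}

The difficulty is that a processor speaks about a single chain, whereas a
derivation follows many nested chains, each on arguments computed by the others.
We therefore measure a term by the derivation heights of its arguments, and
derive a nested recursion for this measure. Several tools are borrowed. The link
between nested recursion and ordinals is due to Tait~\cite{T61} and to
Fairtlough and Wainer~\cite{FW92}. Our small sequences are a variant of the sets
that are not $\alpha$-large in the sense of Ketonen and Solovay~\cite{KS81}.
Lemma~\ref{l:level} is a relativisation argument of the kind found
in~\cite{S16}. Further sources are named where they are used.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} gives the lower
bounds and states the main theorem, which is proved in Section~\ref{sec:proof}.
Section~\ref{sec:proc} analyses individual processors, and
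Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Term Rewriting}

Signatures and TRSs are finite, and signatures contain a constant. We write
$|t|$ for the size of $t$, $\depth(t)$ for its depth (zero for constants and
variables), and $\rhd$ for the proper superterm relation. The length of a
longest $\to$-sequence from $t$ is $\dheight(t,\to)$, and $\to_{\RS/\mathcal S}$
is $\to_{\mathcal S}^*\cdot\to_\RS\cdot\to_{\mathcal S}^*$. For terminating
$\RS$ let
\[
\Dc_\RS(n)=\max\{\dheight(t,\to_\RS) : |t|\le n\}.
\]
The \emph{runtime complexity} $\Rc_\RS$ is defined likewise, with $t$ restricted
to terms whose arguments are constructor terms. In both cases it suffices to
consider ground terms. The number $A\ge1$ bounds the arities in the signature at
hand.

For $t=f(t_1,\dots,t_n)$ let $t^\sharp=f^\sharp(t_1,\dots,t_n)$, where
$f^\sharp$ is a fresh \emph{DP symbol}. The set $\DP(\RS)$ consists of all
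$l^\sharp\to v^\sharp$ such that $l\to r\in\RS$ and $v$ is a subterm of $r$ that
has a defined root and is not a proper subterm of $l$. A \emph{DP problem} is a
pair $(\PP,\RS)$ of TRSs in which DP symbols occur exactly at the roots of both
sides of the rules of $\PP$.

A \emph{chain} of $(\PP,\RS)$ is a nonempty sequence $t_1,\dots,t_m$ of ground
terms such that
\begin{itemize}
\item each $t_i$ is a DP symbol applied to $\RS$-terminating terms without DP
symbols, and
\item $t_i\to_\RS^*\cdot\to_\PP t_{i+1}$ for $i<m$. We call this the $i$-th
\emph{link}.
\end{itemize}
The problem is \emph{finite} if there is no infinite sequence of this kind. A
\emph{processor} maps a DP problem to a finite set of DP problems. It is
\emph{sound} if finiteness of all outputs implies finiteness of the input.

A \emph{proof tree} of $\RS$ is a finite tree of DP problems with root
$(\DP(\RS),\RS)$. Each node either is a leaf of the form
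$(\varnothing,\mathcal S)$, or has as children the outputs of a sound processor.
In the latter case the node and its children form a \emph{step}. A TRS with a
proof tree terminates~\cite{AG00,GTSF06}. We allow the dependency graph
processor to use any graph that contains the dependency graph. A strongly
connected component (SCC) is \emph{trivial} if it is a single node without a
loop.

On terminating terms, ${\to_\RS}\cup{\rhd}$ is well-founded and finitely
branching. We define the \emph{height} and the \emph{weight} by
\[
\Ht(s)=\dheight(s,{\to_\RS}\cup{\rhd}),\qquad
\Wt(f(s_1,\dots,s_n))=1+\max\{0,\Ht(s_1),\dots,\Ht(s_n)\}.
\]
For the terms of a chain, these refer to the second component of its DP problem.
Rewriting below the root does not increase the weight. Since
$\depth(t)\le\Ht(t)$ and $\depth(t)\le\Wt(t)$, we have
\begin{equation}\label{eq:size}
|t|\le(A+1)^{\Ht(t)}\qquad\text{and}\qquad |t|\le(A+1)^{\Wt(t)}.
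\end{equation}

\subsection{Recursion Theory}

A function $f\colon\N\to\N$ is \emph{expansive} if it is nondecreasing and
$f(x)>x$ for all $x$. We write $f^n$ for the $n$-th iterate and compare
functions pointwise. The fast-growing hierarchy below $\varepsilon_0$ is given
by
\[
F_0(x)=x+1,\qquad F_{\alpha+1}(x)=F_\alpha^{x+1}(x),\qquad
F_\lambda(x)=F_{\lambda[x]}(x).
\]
We use the standard fundamental sequences. In particular
$(\lambda+\omega^{k+1})[x]=\lambda+\omega^k(x+1)$ if $\lambda$ is a multiple of
$\omega^{k+1}$. A function has \emph{level} $\alpha$ if it is bounded by
$F_\alpha^c$ for some $c\in\N$. Functions of a given level are closed under
composition and maximum. We use the following facts freely.

\begin{proposition}[\cite{LW70,R84,S16}]
Each $F_\alpha$ is expansive and strictly increasing. If $\alpha<\beta$, then
every function of level $\alpha$ has level $\beta$, and $F_\beta$ does not have
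level $\alpha$. Linear functions have level $1$ and elementary functions have
level $2$. A function has a primitive recursive bound iff it has a level below
$\omega$, and a multiply recursive bound iff it has a level below
$\omega^\omega$.
\end{proposition}

We need two families of operators on expansive functions. The second depends on
a number $D\ge2$ and an expansive function $g$.
\begin{align*}
(J_0f)(x)&=f^{x+1}(x) & (J_{k+1}f)(x)&=(J_k^{x+1}f)(x)\\
(N_0f)(x)&=f^{D}(x) & (N_{k+1}f)(x)&=(N_k^{g(x)}f)(x)
\end{align*}
By induction on $k$, these operators preserve expansiveness, are monotone in
$f$, and satisfy $f\le J_kf\le J_{k+1}f$ and $f^2\le N_kf\le N_{k+1}f$. Also by
induction on $k$,
\begin{equation}\label{eq:J}
F_{\lambda+\omega^k}=J_kF_\lambda\qquad\text{if $\lambda$ is a multiple of $\omega^k$.}
\end{equation}

\section{Main Theorem}\label{sec:main}

We begin with the systems that will show tightness.

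\begin{example}\label{ex:lower}
Let $\delta<\omega^\omega$, and write
$1+\delta=\omega^{d_1-1}+\dots+\omega^{d_r-1}$ with $d_1\ge\dots\ge d_r\ge1$.
The TRS $\RS_\delta$ has symbols $\m f_j,\m k_j$ of arity $d_j+1$. For
$1\le j\le r$, with $d=d_j$ and $1\le i<d$, it contains the rules
\begin{align*}
\m f_j(x_1,\dots,x_{d-1},\m s(x),y)&\to
  \m k_j(x_1,\dots,x_{d-1},x,\m f_j(x_1,\dots,x_{d-1},x,y)) \tag{a}\\
\m k_j(x_1,\dots,x_d,\m b(y))&\to\m f_j(x_1,\dots,x_d,y) \tag{b}\\
\m f_j(x_1,\dots,x_{i-1},\m s(x),\m0,\dots,\m0,y)&\to
  \m f_j(x_1,\dots,x_{i-1},x,\m s(y),\m0,\dots,\m0,y) \tag{c$_i$}
\end{align*}
The remaining rules, for $1<j\le r$, are
\begin{gather*}
\m f_1(\m0,\dots,\m0,y)\to\m b(\m s(y))\qquad
\m f_j(\m0,\dots,\m0,y)\to\m f_{j-1}(\m s(y),\m0,\dots,\m0,y)\\
\m e(\m b(y))\to\m f_r(\m s(y),\m0,\dots,\m0,y).
\end{gather*}
Apply the dependency graph processor, joining pairs whose root symbols match.
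The nontrivial SCCs are $\PP_r,\dots,\PP_1$, in topological order, where $\PP_j$
consists of the pairs from (a), (b) and (c$_i$) for $j$. There are two ways to
finish $\PP_j$.
\begin{itemize}
\item Apply the subterm criterion $d$ times, projecting $\m f_j^\sharp$ and
$\m k_j^\sharp$ to the arguments $1,\dots,d$ in turn. Round $i<d$ removes the
pair of (c$_i$), and round $d$ removes the pairs of (a). The pair of (b) is then
a trivial SCC.
\item Apply $d$ linear interpretations. In all of them $\m s(x)$ is $x+1$ and
every other symbol of $\RS_\delta$ is $0$, so both sides of every rule are $0$.
In round $i<d$, interpret $\m f_j^\sharp$ and $\m k_j^\sharp$ by $x_i$, which
removes the pair of (c$_i$). In round $d$, interpret them by $2x_d$ and
$2x_d+1$ respectively, which removes all remaining pairs. In each round the
value of a term of size $n$ is at most $2n+1$.
\end{itemize}
\end{example}

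\begin{lemma}\label{l:lower}
The function $\Rc_{\RS_\delta}$ has no level below $2+\delta$, and
$\Dc_{\RS_\delta}$ has no level below $2+\delta+1$.
\end{lemma}

\begin{proof}
Take the operators $N_k$ for $D=2$ and $g(x)=x+1$. Put $E_0=F_0$ and
$E_j=N_{d_j}E_{j-1}$, and identify numbers with numerals. By induction on $j$
and lexicographic induction on $(n_1,\dots,n_d)$, where $d=d_j$,
\[
\m f_j(n_1,\dots,n_d,y)\to^*
\m b\bigl((N_0^{n_d}N_1^{n_{d-1}}\cdots N_{d-1}^{n_1}E_{j-1})(y)\bigr).
\]
Indeed, (a) and (b) implement the equation for $N_0$, rule (c$_i$) implements
that for $N_{d-i}$, and the rule for $\m f_j(\m0,\dots,\m0,y)$ implements the
definition of $E_{j-1}$. Hence $\m e(\m b(y))\to^*\m b(E_r(y))$.

We claim that $E_r^2\ge F_{2+\delta}$. Induction on $k$ gives
$N_{k+1}f\ge J_kf$. If $d_1\ge2$, then $\delta$ is infinite, and \eqref{eq:J}
gives $E_r\ge F_{1+\delta}=F_{2+\delta}$. Otherwise all $d_j$ are $1$ and
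$2+\delta=r+1$. Then $E_1(y)=y+2^{y+1}$, so
$E_1^2(y)\ge2^{y+1}(y+1)>F_2(y)$. Moreover $E_j^2\ge F_{j+1}$ implies
$E_{j+1}(y)=E_j^{2^{y+1}}(y)\ge F_{j+2}(y)$. This proves the claim.

A rewrite step increases the depth by at most $2$. The start terms
$\m e(\m b(n))$ and $\m e^{2n+2}(\m b(n))$ therefore show
\[
2\,\Rc_{\RS_\delta}(n+3)+n+3\ge E_r(n),\qquad
2\,\Dc_{\RS_\delta}(3n+4)+3n+4\ge F_{2+\delta+1}(n).
\]
The lemma follows, since every level $\alpha\ge1$ is closed under composition
and linear operations.
\end{proof}

We now define the complexity of a proof step. The idea is to cut a chain into
blocks that the children can account for, and to count the cuts.

\begin{definition}
Let $g$ be expansive, and let $X=(x_1,\dots,x_m)$ be a nondecreasing sequence of
natural numbers. We define when $X$ is small \emph{for $g$}. It is
\emph{$0$-small} if $m\le1$. It is \emph{$(k+1)$-small} if it is empty or a
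concatenation of at most $g(x_1)$ many $k$-small sequences. For a word
$u=k_1\cdots k_r$ over $\N$, it is \emph{$u$-small} if $X=X_1\cdots X_r$ with
each $X_j$ being $k_j$-small, possibly empty.

The \emph{profile} of a chain $t_1,\dots,t_m$ is the sequence given by
$x_i=\max_{j\le i}\Wt(t_j)$.
\end{definition}

\begin{definition}\label{d:degree}
Consider a step at $(\PP,\RS)$ and an expansive $g$. The \emph{targets} of the
step are its children and $(\varnothing,\RS)$. Let $t_1,\dots,t_m$ be a chain of
$(\PP,\RS)$ with profile $(x_i)$. A target \emph{simulates} the block
$t_a,\dots,t_b$ if the block is empty, or the target has a chain
$t'_a,\dots,t'_b$ with $\Wt(t'_i)\le g(x_i)$ for $a\le i\le b$.
\begin{enumerate}
\item The step has \emph{degree $0$ with bound $g$} if there is a list
$\Pi_1,\dots,\Pi_c$ of targets such that every chain splits into $c$ consecutive
blocks, the $j$-th of which is simulated by $\Pi_j$.
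\item The step has \emph{degree $k\ge1$ with bound $g$} if every chain splits
into nonempty blocks, each simulated by some target, such that the profile
entries at the beginnings of the blocks form a $k$-small sequence for $g$.
\end{enumerate}
The step has \emph{multiply recursive complexity} if it has some degree with a
bound of level below $\omega^\omega$.
\end{definition}

Note that $(\varnothing,\RS)$ simulates single terms, and that degree $1$ means
at most $g(\Wt(t_1))$ blocks. The definition excludes no processor. Indeed,
every node of a proof tree is a finite problem. By K\"onig's lemma and
\eqref{eq:size}, the length of its chains is bounded by a function of
$\Wt(t_1)$. Cutting into single terms shows that every step has degree $1$ with
\emph{some} bound. Only the growth of the bound is at issue.

\begin{proposition}\label{p:proc}
The following processors have the degrees and bounds shown.
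\begin{center}
\begin{tabular}{lcl}
processor & degree & bound\\\hline
dependency graph & $0$ & linear\\
narrowing, instantiation, forward instantiation & $0$ & linear\\
semantic labelling with a finite model & $0$ & linear\\
subterm criterion & $1$ & linear\\
reduction pair, rule removal & $1$ & elementary in $g_0$\\
reduction pair with usable rules & $1$ & elementary in $g_0$\\
size-change termination & $A+1$ & polynomial
\end{tabular}
\end{center}
Here $g_0$ is a nondecreasing function that bounds the number of strict steps
permitted by the base technique, in terms of the size of the start term. If
$g_0$ has level $\gamma\ge2$, so does the bound.
\end{proposition}

The processors and $g_0$ are specified in Section~\ref{sec:proc}, where the
proposition is proved. For reduction pairs, the reduction pair function
of~\cite{MS11b} serves as $g_0$.

\begin{definition}
Let $\PT$ be a proof tree in which each step has been given a degree, and each
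step of degree $0$ a list. The \emph{word} of a node is defined bottom-up.
\begin{itemize}
\item A problem $(\varnothing,\mathcal S)$ has the word $0$.
\item At a step of degree $0$, concatenate the words of $\Pi_1,\dots,\Pi_c$.
\item At a step of degree $k\ge1$, the word is the single letter $k+d$, where
$d$ is the largest letter in the words of the targets.
\end{itemize}
If the root has the word $k_1\cdots k_r$, the \emph{ordinal} of $\PT$ is
\[
o(\PT)=\omega^{k_r-1}+\dots+\omega^{k_1-1},
\]
where the summands with $k_j=0$ are omitted. The \emph{depth} of $\PT$ is the
largest sum of degrees along a branch.
\end{definition}

\begin{theorem}[Main Theorem]\label{t:main}
Let $\PT$ be a proof tree of $\RS$, built from arbitrary sound processors, in
which each step has a degree with a bound of level $\gamma$, where
$2\le\gamma<\varepsilon_0$. Let $\delta$ be least with $o(\PT)\le1+\delta$. Then
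\[
\Rc_\RS\text{ has level }\gamma+\delta\qquad\text{and}\qquad
\Dc_\RS\text{ has level }\gamma+\delta+1.
\]
For $\gamma=2$ and every $\delta<\omega^\omega$, neither level can be lowered.
This remains so if only dependency graphs and the subterm criterion are used, or
only dependency graphs and linear interpretations.
\end{theorem}

For Example~\ref{ex:intro} we have $\delta=0$. The runtime complexity is thus
elementary, and the derivational complexity has level $3$, that of the tower
function. For the Ackermann function we obtain the levels $\omega$ and
$\omega+1$.

\begin{corollary}\label{c:conjecture}
If every step of a proof tree of $\RS$ has multiply recursive complexity, then
$\Dc_\RS$ is bounded by a multiply recursive function.
\end{corollary}

\begin{proof}
The ordinals below $\omega^\omega$ are closed under addition.
\end{proof}

With Proposition~\ref{p:proc}, this contains the upper bound of~\cite{MS11b}.
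Some definition in the style of Definition~\ref{d:degree} is needed for the
conjecture to hold. It is not enough that each processor, \emph{used alone},
proves termination only of systems with multiply recursive complexity. To see
this, take a terminating TRS $\mathcal H$ without a multiply recursive bound and
a set $\varnothing\ne\QQ\subsetneq\DP(\mathcal H)$. Let one processor send
$(\DP(\mathcal H),\mathcal H)$ to $(\QQ,\mathcal H)$, let another send
$(\QQ,\mathcal H)$ to $(\varnothing,\mathcal H)$, and let both leave all other
problems unchanged. Both are sound. Each alone handles only systems without
dependency pairs, but together they prove $\mathcal H$ terminating.

\begin{corollary}\label{c:depth}
Let $d\ge1$. If $\RS$ has a proof tree of depth at most $d$ whose bounds have
levels below $\omega^d$, then $\Dc_\RS$ has a level below $\omega^d$. In
particular $\RS_{\omega^d}$ has no such proof tree, although dependency graphs
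and $d+1$ linear interpretations prove it terminating.
\end{corollary}

\begin{proof}
All letters are at most $d$, so $o(\PT)<\omega^d$. The ordinals below $\omega^d$
are closed under addition. The second claim follows from Example~\ref{ex:lower}
and Lemma~\ref{l:lower}.
\end{proof}

The proof of Theorem~\ref{t:main} has three parts. First we show that the
profiles of all chains are $u$-small, where $u$ is the word of the root. This is
the only part that looks at the proof tree. Next we bound the height of a term
in terms of its weight, using the operators $N_k$ for the letters of $u$.
Finally we compute the level of this bound.

\section{Proof of the Main Result}\label{sec:proof}

\begin{lemma}\label{l:small}
Let all sequences be nondecreasing, and let $g,g'$ be expansive.
\begin{enumerate}
\item If $X$ is $k$-small for $g$, and $Y$ has the same length and satisfies
$g(x_i)\le g'(y_i)$ for all $i$, then $Y$ is $k$-small for $g'$.
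\item A $k$-small sequence is $(k+1)$-small, and its suffixes are $k$-small.
\item Let $k,r\ge1$. Suppose $X$ is a concatenation of nonempty blocks whose
first entries form a $k$-small sequence for $g$, and each block is a
concatenation of at most $r$ sequences that are $d$-small for $g$. Then $X$ is
$(k+d)$-small for $r\cdot g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each item is shown by induction on $k$. For (1), cut $Y$ where $X$ is cut. The
first claim of (2) holds as $g\ge1$. For the second, passing to a suffix drops
some pieces, shortens at most one piece, and does not decrease the first entry.

For (3) with $k=1$, there are at most $g(x_1)$ blocks, and hence at most
$r\,g(x_1)$ pieces that are $d$-small. For $k>1$, the first entries split into
at most $g(x_1)$ groups that are $(k-1)$-small. By induction the corresponding
parts of $X$ are $(k-1+d)$-small for $r\cdot g$.
\end{proof}

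By (1), smallness is preserved when $g$ or the entries are increased.

\begin{lemma}\label{l:tree}
Let $\PT$ and $\gamma$ be as in Theorem~\ref{t:main}. For each node, with word
$u$, there is an expansive $g$ of level $\gamma$ such that the profile of every
chain of that node is $u$-small for $g$.
\end{lemma}

\begin{proof}
We proceed bottom-up. The chains of $(\varnothing,\mathcal S)$ are single terms.
Consider a step with bound $g_1$. Let $g_2$ be the maximum of the functions
obtained for its targets, and put $g_3=g_2\circ g_1$, so that $g_3\ge g_1$.

Take a chain with profile $(x_i)$ and a block $t_a,\dots,t_b$ that is simulated
by a target with word $v$. The profile $(y_a,\dots,y_b)$ of the simulating chain
is $v$-small for $g_2$. As $(x_i)$ is nondecreasing, $y_i\le g_1(x_i)$. Hence
$g_2(y_i)\le g_3(x_i)$, and $(x_a,\dots,x_b)$ is $v$-small for $g_3$ by
Lemma~\ref{l:small}(1).

For degree $0$ the claim follows by concatenation, with $g=g_3$. For degree
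$k\ge1$, let $d$ be the largest letter and $r$ the greatest length among the
words of the targets. By Lemma~\ref{l:small}(2), the part of the profile that
belongs to a block is a concatenation of at most $r$ sequences that are
$d$-small for $g_3$. Lemma~\ref{l:small}(3) gives the claim with $g=r\cdot g_3$.
\end{proof}

From now on $\RS$ is terminating, and $C$ is the largest depth of a right-hand
side. We put
\[
D=C+2,\qquad h(x)=(A+1)x+1.
\]
Smallness and the operators $N_k$ refer to one expansive function $g$. For
$u=k_1\cdots k_r$ let $N_uf=N_{k_1}\cdots N_{k_r}f$. We write $[k]^n$ for the
word that consists of $n$ letters $k$.

\begin{lemma}\label{l:residual}
For every nonempty word $u$ and every $x\in\N$ there is a word $u'$ such that
\begin{enumerate}
\item if the sequence $xX$ is $u$-small, then $X$ is $u'$-small, and
\item $(N_uh)(x)=(N_{u'}h)^D(x)$.
\end{enumerate}
\end{lemma}

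\begin{proof}
In a decomposition of $xX$ according to $u$ we may assume that the first piece
is nonempty. Otherwise move $x$ into it, using Lemma~\ref{l:small}(2). Now use
induction on the first letter of $u$. If $u=0v$, take $u'=v$. If $u$ consists of
the letter $k+1$ followed by $v$, put $\tilde u=[k]^{g(x)}v$. A $u$-small
sequence $xX$ is $\tilde u$-small, and $(N_uh)(x)=(N_{\tilde u}h)(x)$. So we can
take the word obtained for $\tilde u$ and $x$.
\end{proof}

The next lemma passes from chains to derivations. The \emph{$x$-profile} of a
chain arises from its profile by replacing each $x_i$ with $\max(x,x_i)$.

\begin{lemma}\label{l:transfer}
Let $t$ be a ground term, $x\ge\Wt(t)$, and $u$ a word. Suppose that the root of
$t$ is a constructor, or that every chain of $(\DP(\RS),\RS)$ starting with
$t^\sharp$ has a $u$-small $x$-profile. Then $\Ht(t)<(N_uh)(x)$.
\end{lemma}

\begin{proof}
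We use induction on $\Ht(t)$, for all $u$ and $x$ at once. Consider a longest
$({\to_\RS}\cup{\rhd})$-sequence from $t$. It begins with at most $A(x-1)$
rewrite steps below the root. If it then stops or takes a $\rhd$-step, we get
\[
\Ht(t)\le A(x-1)+x<h(x)\le(N_uh)(x).
\]
In particular, $\Ht(s)<h(\Wt(s))$ for every ground term $s$ with a constructor
root.

Otherwise the sequence continues with a root step $l\sigma\to r\sigma$. Then the
root of $t$ is defined and $\Wt(l\sigma)\le x$. As $t^\sharp$ by itself is a
chain, $u$ is nonempty. Take $u'$ from Lemma~\ref{l:residual} and put
$f=N_{u'}h$, so that $f\ge h$. We show by a side induction on the subterms $v$
of $r$ that
\begin{equation}\label{eq:side}
\Ht(v\sigma)<f^{\depth(v)+1}(x).
\end{equation}
If $v$ is a proper subterm of $l$, then $\Ht(v\sigma)<\Wt(l\sigma)\le x$. This
covers the variables. For any other $v$ put $x'=\max(x,\Wt(v\sigma))$. The side
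induction hypothesis gives $x'\le f^{\depth(v)}(x)$, so it suffices to show
$\Ht(v\sigma)<f(x')$. If the root of $v$ is a constructor, this holds because
$h\le f$.

If the root of $v$ is defined, then $l^\sharp\to v^\sharp\in\DP(\RS)$. Take a
chain starting with $(v\sigma)^\sharp$, and let $X$ be its $x'$-profile. Putting
$t^\sharp$ in front gives a chain with $x$-profile $xX$. Hence $X$ is
$u'$-small. Since $\Ht(v\sigma)<\Ht(t)$, the main induction hypothesis yields
$\Ht(v\sigma)<f(x')$. This proves~\eqref{eq:side}.

Taking $v=r$, we conclude
\[
\Ht(t)\le A(x-1)+1+\Ht(r\sigma)\le A(x-1)+f^{C+1}(x)
<h(f^{C+1}(x))\le f^D(x)=(N_uh)(x).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:start}
Let $n\ge1$. Suppose that every chain of $(\DP(\RS),\RS)$ whose first term has
size at most $n$ has a $u$-small profile. Then $f=N_uh$ satisfies
$\Rc_\RS(n)\le f(n)$ and $\Dc_\RS(n)\le f^n(1)$.
\end{lemma}

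\begin{proof}
By Lemma~\ref{l:transfer}, $\Ht(t)<f(\Wt(t))$ for all ground $t$ with
$|t|\le n$. If the arguments of $t$ are constructor terms, then
$\Wt(t)\le|t|$, which gives the first bound. In general, induction on $t$ gives
$\Ht(t)<f^{\depth(t)+1}(1)$, and $\depth(t)+1\le n$.
\end{proof}

It remains to locate $N_uh$ in the hierarchy.

\begin{lemma}\label{l:level}
Let $f$ and $g$ be expansive and of level $\alpha\ge2$. Then $N_0f$ has level
$\alpha$, and $N_{k+1}f$ has level $\alpha+\omega^k$.
\end{lemma}

\begin{proof}
The claim for $N_0$ is clear. If $f\le F_\alpha^c$, then
\[
(N_1f)(x)=f^{D^{g(x)}}(x)\le F_{\alpha+1}\bigl(x+cD^{g(x)}\bigr),
\]
which settles $k=0$.

For $k\ge1$ we need an auxiliary fact. Let $p$ be nondecreasing with
$p(x)\ge D^{g(x)}$. Then for all $j$ and all expansive $f_1,f_2$,
\begin{equation}\label{eq:conj}
p\circ f_1\le f_2\circ p\quad\text{implies}\quad
p\circ(N_{j+1}f_1)\le(J_jf_2)\circ p.
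\end{equation}
For $j=0$, iterating the premise gives
$p(f_1^{D^{g(x)}}(x))\le f_2^{D^{g(x)}}(p(x))\le(J_0f_2)(p(x))$. To pass from
$j$ to $j+1$, apply the induction hypothesis $g(x)$ times and evaluate at $x$:
\[
p\bigl((N_{j+1}^{g(x)}f_1)(x)\bigr)\le(J_j^{g(x)}f_2)(p(x))\le(J_{j+1}f_2)(p(x)).
\]

Now write $\alpha=\lambda+\rho$, where $\lambda$ is a multiple of $\omega^k$ and
$\rho<\omega^k$. Then $\alpha+\omega^k=\lambda+\omega^k$. Choose $m$ with
$\rho\le\omega^{k-1}m$, and put
$F=F_{\lambda+\omega^{k-1}m}=J_{k-1}^mF_\lambda$. Let $p_0(x)=x+D^{g(x)}$. As
$p_0\circ f$ has level $\alpha$, it is bounded by some $F^c$. Put $p=p_0+c$.
Since $F$ is strictly increasing and $p(x)\ge x+c$,
\[
p(f(x))\le F^c(x)+c\le F^c(p(x))\le(J_0F)(p(x))\le(J_{k-1}^{m+1}F_\lambda)(p(x)).
\]
Applying \eqref{eq:conj} with $j=k-1$ a total of $g(x)$ times, and then
\eqref{eq:J}, we get
\[
(N_{k+1}f)(x)=(N_k^{g(x)}f)(x)\le(J_{k-1}^{m+1+g(x)}F_\lambda)(p(x))
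\le F_{\lambda+\omega^k}(p(x)+m).
\]
As $p$ has level $\alpha$, the right-hand side has level $\alpha+\omega^k$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $u=k_1\cdots k_r$ be the word of the root, and take $g$ from
Lemma~\ref{l:tree}. We show that $f=N_uh$ has level $\gamma+\delta$, by applying
the operators from the inside out. Trailing zeros of $u$ turn $h$ into an
iterate $h^c$, which is linear. If $u$ has no other letter, we are done.
Otherwise let $k_j$ be its last nonzero letter.
\begin{itemize}
\item If $k_j\ge2$, then $o(\PT)$ is infinite, so $\delta=o(\PT)$.
Lemma~\ref{l:level}, applied to $k_j,\dots,k_1$ in turn, gives the level
$\gamma+\delta$.
\item If $k_j=1$, then $(N_1h^c)(x)\le(A+2)^{cD^{g(x)}}(x+1)$, which still has
level $\gamma$. Here $\delta$ is the sum of the summands of $o(\PT)$ after the
first. Lemma~\ref{l:level}, applied to $k_{j-1},\dots,k_1$, again gives
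$\gamma+\delta$.
\end{itemize}
So $f\le F_{\gamma+\delta}^c$ for some $c\ge1$. By Lemma~\ref{l:start},
$\Rc_\RS\le f$ and $\Dc_\RS(n)\le f^n(1)\le F_{\gamma+\delta+1}(cn)$.

For tightness, consider either proof of Example~\ref{ex:lower}. By
Proposition~\ref{p:proc} its bounds have level $2$, and the node for $\PP_j$ has
the word $d_j$. The list of a dependency graph step is in topological order
(Section~\ref{sec:proc}), so the word of the root is $d_r\cdots d_1$ with zeros
inserted. The ordinal is thus $1+\delta$, and Lemma~\ref{l:lower} applies.
\end{proof}

Lemma~\ref{l:start} allows the word $u$ to depend on $n$. This has two further
consequences. The first concerns the basic DP method.

\begin{theorem}\label{t:double}
Let $\RS$ be terminating, and let $e(n)$ bound
$\dheight(t^\sharp,\to_{\DP(\RS)/\RS})$ for $|t|\le n$. Then
\[
\Dc_\RS(n)\le(A+2)^{\,n\,(C+2)^{e(n)+1}}.
\]
\end{theorem}

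\begin{proof}
A chain whose first term has size at most $n$ has at most $e(n)+1$ terms. Apply
Lemma~\ref{l:start} with $u=[0]^{e(n)+1}$, for which $N_uh=h^{D^{e(n)+1}}$, and
note that $h(x)\le(A+2)x$ for $x\ge1$.
\end{proof}

The bound in~\cite[Theorem~5.13]{MS11a} is triple exponential in $e$. The same
paper exhibits a TRS with linear $e$ and derivations of double exponential
length, so the number of exponentials in Theorem~\ref{t:double} is optimal.

Secondly, the final $+1$ in the Main Theorem disappears when the proof begins
with a reduction pair.

\begin{theorem}
In Theorem~\ref{t:main}, suppose that the step at the root is a reduction pair
step without usable rules, whose function $g_0$ has level $\gamma$. Then
$\Dc_\RS$ has level $\gamma+\delta$.
\end{theorem}

\begin{proof}
The word of the root is a single letter $d\ge1$. The word of its child has, say,
$r$ letters, all at most $d-1$. Put $M(n)=r(g_0(n)+1)$. Take $g$ for the child
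from Lemma~\ref{l:tree}, and enlarge it within level $\gamma$ so that
$g(n)\ge M(n)+n$.

A chain whose first term has size at most $n$ splits into at most $g_0(n)+1$
chains of the child. Its profile is therefore $[d-1]^{M(n)}$-small. Let
$f=N_{d-1}^{M(n)}h$. As each application of $N_{d-1}$ at least composes a
function with itself, Lemma~\ref{l:start} gives
\[
\Dc_\RS(n)\le f^n(1)\le(N_{d-1}^{n}f)(n)\le(N_dh)(n).
\]
The function $N_dh$ has level $\gamma+\delta$, as in the proof of the Main
Theorem.
\end{proof}

Thus a proof that consists of two polynomial interpretations yields level
$\omega$. This is optimal, since Hofbauer's system in~\cite[Section~3]{MS11b}
has such a proof and no primitive recursive bound.

\section{The Complexity of Individual Processors}\label{sec:proc}

This section proves Proposition~\ref{p:proc}. Throughout, $t_1,\dots,t_m$ is a
chain of $(\PP,\RS)$ with profile $(x_i)$, and its $i$-th link is
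$t_i\to_\RS^*l_i\sigma_i\to_\PP r_i\sigma_i=t_{i+1}$.

\paragraph{Dependency graphs.}
Order the SCCs so that no edge leads to an earlier one. List
$(\mathcal S,\RS)$ for each nontrivial SCC $\mathcal S$ and $(\varnothing,\RS)$
for each trivial one, and append $(\varnothing,\RS)$. For $i<m$, put $t_i$ into
the block of the SCC that contains $l_i\to r_i$, and let $t_m$ be the last
block. The pairs of consecutive links are joined by an edge. So the blocks occur
in the listed order, and a trivial SCC receives at most one term. Each nonempty
block is itself a chain of its target.

\paragraph{Instantiation and narrowing~\cite{AG00,GTSF06}.}
Instantiation and forward instantiation replace a pair by a set of instances.
These cover each of its uses in a link that has a predecessor or, respectively,
a successor. So $t_2,\dots,t_{m-1}$ is empty or a chain of the child $\Pi$, and
the list $(\varnothing,\RS),\Pi,(\varnothing,\RS)$ works.

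Narrowing replaces a pair $l\to r$ by all its one-step narrowings, provided that
$r$ is linear and unifies with no renamed left-hand side of $\PP$. We construct
a chain $t'_1,\dots,t'_{m-1}$ of the child $\Pi$ with
$t_i\to_\RS^*t'_i\to_\RS^*l_i\sigma_i$. Put $t'_1=t_1$, and let $i\le m-2$. If
link $i$ uses another pair, put $t'_{i+1}=t_{i+1}$.

Suppose link $i$ uses $l\to r$. By the proviso, the derivation
$r\sigma_i\to_\RS^*l_{i+1}\sigma_{i+1}$ contains a step at a non-variable
position of $r$. By linearity, the first such step has the form
$r\sigma'\to_\RS t'_{i+1}$, where $\sigma_i$ rewrites pointwise to $\sigma'$.
Then $t'_i\to_\RS^*l\sigma'$, and $l\sigma'\to t'_{i+1}$ is an instance of a
narrowing. As $\Wt(t'_i)\le\Wt(t_i)$, the list $\Pi,(\varnothing,\RS)$ works.

\paragraph{Semantic labelling~\cite{Z95}.}
Given a finite model of $\RS$, each symbol is labelled according to the values
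of its arguments. The child consists of the rules of $\PP$ and $\RS$, labelled
under all assignments. Labelling ground terms maps rewrite steps to rewrite
steps, and hence links to links. Erasing labels maps rewrite steps and
$\rhd$-steps back. So labelling preserves termination and does not increase
heights. The labelled chain thus simulates the whole given chain.

\paragraph{Subterm criterion, reduction pairs and rule removal.}
These processors have one child $(\PP',\RS')$, with $\PP'\subseteq\PP$ and
$\RS'\subseteq\RS$. Cut the chain at each link that uses a deleted rule. The
blocks are chains of the child, and their weights with respect to $\RS'$ are no
larger than before. So the step has degree $1$ with any expansive bound $g$ for
which there are fewer than $g(\Wt(t_1))$ cuts.

For the subterm criterion with projection $\pi$, the number $\Ht(\pi(t_i))$ does
not increase along the chain, and it decreases at each cut. Hence there are
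fewer than $\Wt(t_1)$ cuts.

For reduction pairs and rule removal, let $g_0(n)$ bound
$\dheight(t,\to_{\mathcal D/\mathcal K})$ for DP-rooted $t$ with $|t|\le n$,
where $\mathcal D$ contains the deleted rules and $\mathcal K=\PP'\cup\RS'$. By
\eqref{eq:size} there are at most $g_0((A+1)^{\Wt(t_1)})$ cuts. This argument
applies to any technique that bounds this relative derivation height.

\paragraph{Usable rules~\cite{GTSF06,HM07}.}
Let $\pi$ be an argument filtering. A position is \emph{regarded} if the path to
it enters only arguments that $\pi$ keeps. Let $\mathcal G$ be the least set of
symbols that contains the DP symbols and all symbols at regarded positions in
right-hand sides of $\PP\cup\mathcal U$, where $\mathcal U$ is the set of rules
of $\RS$ whose left root is in $\mathcal G$. Let
$\Ce=\{\m c(x,y)\to x,\ \m c(x,y)\to y\}$ for a fresh $\m c$.

The processor returns $(\PP',\RS)$ if a reduction pair orients
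$\pi(\PP\setminus\PP')$ strictly and $\pi(\PP'\cup\mathcal U)\cup\Ce$ weakly.
Here $g_0(n)$ bounds the number of $\pi(\PP\setminus\PP')$-steps in derivations
from ground terms of size at most $n$ that consist of root steps of $\pi(\PP)$
and arbitrary steps of $\pi(\mathcal U)\cup\Ce$.

We cut as before, and count the cuts with the interpretation from the soundness
proofs in~\cite{GTSF06,HM07}, which goes back to Gramlich and Urbain; compare
the treatment of usable rules in~\cite{MS11a}. Let $s=f(s_1,\dots,s_n)$ be a
terminating ground term with one-step reducts $s'_1,\dots,s'_q$. Let $\hat s$ be
$I(s_i)$ if $\pi(f)=i$, and $f(I(s_{i_1}),\dots,I(s_{i_k}))$ if
$\pi(f)=[i_1,\dots,i_k]$. With a fresh constant $\bot$, put
\[
I(s)=\begin{cases}
\hat s&\text{if }f\in\mathcal G,\\
\m c(\hat s,\m c(I(s'_1),\dots\m c(I(s'_q),\bot)\dots))&\text{otherwise.}
\end{cases}
\]
This is a recursion on $\Ht(s)$. Write $\sigma^I$ for $I\circ\sigma$. We need
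two properties.
\begin{enumerate}
\item If $v\sigma$ terminates, then $I(v\sigma)\to_{\Ce}^*\pi(v)\sigma^I$, with
equality if all regarded symbols of $v$ lie in $\mathcal G$. This follows by
induction on $v$.
\item If $s\to_\RS s'$, then $I(s)\to^*_{\pi(\mathcal U)\cup\Ce}I(s')$. Use
induction on $s$. If $f\notin\mathcal G$, extract $I(s')$ with $\Ce$. If
$f\in\mathcal G$, use (1) for a root step. For a step in an argument, use the
induction hypothesis if $\pi$ keeps that argument; otherwise $I(s)=I(s')$.
\end{enumerate}
Hence each link gives
$I(t_i)\to^*_{\pi(\mathcal U)\cup\Ce}\pi(l_i)\sigma_i^I\to\pi(r_i)\sigma_i^I=I(t_{i+1})$,
and there are at most $g_0(|I(t_1)|)$ cuts.

Let $S(n)$ be the largest size of $I(s)$ with $\Ht(s)\le n$. A term $s$ has at
most $|\RS|\cdot|s|$ one-step reducts. So \eqref{eq:size} gives $S(0)\le3$ and
\[
S(n+1)\le\bigl(A+|\RS|(A+1)^{n+1}\bigr)(S(n)+1)+3.
\]
Thus $S(n)=2^{O(n^2)}$, and $|I(t_1)|\le1+A\cdot S(\Wt(t_1))$ is elementary in
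the weight.

\paragraph{Size-change termination~\cite{LJB01,TG05}.}
The graph of a pair $l\to r$ has an arc from argument position $p$ to argument
position $q$ if $l|_p\unrhd r|_q$. The arc is strict if $l|_p\rhd r|_q$. Graphs
are composed along walks in the dependency graph. The processor returns no
children if every idempotent graph of a closed walk has a strict loop. For
functional programs, Ben-Amram~\cite{B02} showed that this criterion yields only
multiply recursive functions. We cut the chain into single terms and show that
its profile is $(A+1)$-small.

Let $v_i\in\N^A$ list the heights of the arguments of $t_i$, padded with zeros.
Its entries are below $x_i$. Colour $v_i$ with the pair of link $i$, and $v_m$
with an extra colour. There are $c=|\PP|+1$ colours.

Suppose that $i<j$, that $v_i$ and $v_j$ have the same colour, and that
$v_i\le v_j$ componentwise. The links $i,\dots,j-1$ form a closed walk, with
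graph $G$. An arc $p\to q$ of $G$ gives $v_i(p)\ge v_j(q)\ge v_i(q)$, and the
first inequality is strict for a strict arc. Some power of $G$ is idempotent and
so has a strict loop. This yields $v_i(p)>v_i(p)$ for some $p$, a contradiction.
Hence no $v_j$ lies above an earlier vector of its colour.

We now use a decomposition familiar from the analysis of Dickson's
lemma~\cite{FFSS11}. A \emph{region} consists of the vectors of one colour in
which certain coordinates have prescribed values. Its \emph{dimension} is the
number of free coordinates. We maintain a list of regions that covers all
coloured vectors not above an earlier $v_i$ of the same colour. Initially it has
one region of dimension $A$ per colour. At stage $i$, choose a listed region
that contains $v_i$. Replace it by all regions obtained by fixing one more
coordinate $p$ to a value below $v_i(p)$. This preserves the covering property,
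and adds at most $Ax_i$ regions, each of dimension one less.

Let $z_i\in\N^{A+1}$ count the listed regions before stage $i$, by decreasing
dimension. The $z_i$ decrease strictly in the lexicographic order. By induction
on $j$, at most $c(Ax_i)^j$ regions of dimension $A-j$ have been created before
stage $i$. So the entries of $z_i$ are below $g(x_i)$ for $g(x)=c(Ax)^A+1$.

Finally, a nondecreasing sequence $(x_i)$ is $k$-small for $g$ whenever there
are strictly lexicographically decreasing $z_i\in\N^k$ with entries below
$g(x_i)$. For $k=0$ the sequence has at most one element. For $k>0$, grouping by
the first entry of $z_i$ gives at most $g(x_1)$ groups, and induction applies to
each. This completes the proof of Proposition~\ref{p:proc}.\qed

\section{Conclusion and Future Work}\label{sec:concl}

A proof in the DP framework raises the level $\gamma$ of its processors by an
ordinal below $\omega^\omega$, and this ordinal can be computed from the degrees
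and the shape of the proof tree. For processors of multiply recursive complexity
in the sense of Definition~\ref{d:degree}, this proves the conjecture of Moser
and Schnabl. It also shows that a TRS whose derivational complexity has no level
below $\varepsilon_0$ cannot be handled by combining steps that have such a
level. This agrees with the use of an ordinal interpretation in the proof for
Touzet's Hydra battle by Saito and Hirokawa~\cite{SH26}.

Some questions remain. We have proved tightness for elementary bounds only, and
we do not claim that the degree $A+1$ for size-change termination is optimal.
Like~\cite{MS11b}, we work with finite DP problems, minimal chains and
unrestricted rewriting. Processors that pass to innermost rewriting, to
non-minimal chains or to infinite labelled systems are not treated. As
Lemma~\ref{l:tree} uses only the weights along chains, it is a natural starting
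point for these extensions.

\end{document}
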